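\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vf}{\varphi}
\newcommand{\bs}{\boldsymbol}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lotimes}{\otimes^{\mathrm L}}
\newcommand{\dcat}{\mathsf{D}}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pdim}{proj\,dim}
\DeclareMathOperator{\rank}{rank}
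\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[Almost Gorenstein descent]{Descent of the almost Gorenstein property\\ along maps of finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The almost Gorenstein property is shown to descend along every flat local homomorphism $A\to B$, and even along every one of finite flat dimension, when $A$ has a canonical module and an infinite residue field. Unless $A$ is regular or $B$ is Gorenstein, such a map with almost Gorenstein target must be an exceptional complete intersection. Together with a criterion for ascent, this answers a question of Goto, Takahashi, and Taniguchi, who treated flat maps with regular closed fiber.
\end{abstract}

\maketitle

\section{Introduction}

A guiding principle in local algebra is that the source of a flat local map is no more singular than its target. The regular, complete intersection, Gorenstein, and Cohen-Macaulay properties all descend along such maps, whatever the closed fiber. On the numerical side, Lech \cite{Lech} proved that the embedding dimension cannot drop, and a proof of his conjecture that the multiplicity cannot drop has recently appeared in \cite{OpenAI}.

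Almost Gorenstein rings lie between the Gorenstein and the Cohen-Macaulay ones. They were introduced in dimension one by Barucci and Fr\"oberg \cite{BF} and by Goto, Matsuoka, and Phuong \cite{GMP}, and in all dimensions by Goto, Takahashi, and Taniguchi \cite{GTT}. A Cohen-Macaulay local ring is \emph{almost Gorenstein} if it embeds in its canonical module so that the multiplicity of the cokernel equals its number of generators.

In \cite[\S3]{GTT} the question is raised of how this property is inherited under flat local maps, and it is answered when the closed fiber is regular. The results there give a little more. We record this first, since our strategy is to reduce to it.

\begin{proposition}
\label{pr:ci}
Let $A$ be a Cohen-Macaulay local ring with a canonical module and an infinite residue field, and $\vf\colon A\to B$ a local map that is complete intersection. If $B$ is almost Gorenstein, then so is $A$.
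\end{proposition}

\begin{proof}
The hypothesis on $\vf$ means that the completion $\widehat B$ has the form $T/(\bs f)$, where $A\to T$ is a flat local map with regular closed fiber, $T$ is complete, and $\bs f$ is a regular sequence. The ring $\widehat B$ is almost Gorenstein by \cite[Theorem~3.9]{GTT}, and hence so is $T$, by \cite[Theorem~3.7]{GTT}. Now \cite[Theorem~3.9]{GTT} applies to $A\to T$.
\end{proof}

For other maps there are two difficulties. The canonical module of $B$ need not be extended from $A$. Even when it is, the element that defines the embedding need not come from $A$. As far as we know, descent along general flat maps has remained open. We prove:

\begin{theorem}[see Theorem \ref{th:descent}]
\label{th:intro}
Let $\vf\colon A\to B$ be a local map of finite flat dimension, with $B$ almost Gorenstein. Then $A$ is regular, or $B$ is Gorenstein, or $\vf$ is an exceptional complete intersection. If $A$ has a canonical module and an infinite residue field, then $A$ is almost Gorenstein.
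\end{theorem}

A complete intersection map is \emph{exceptional}, in the terminology of Brochard, Iyengar, and Khare \cite{BIK}, when its source and target have the same embedding codimension; see \ref{ch:eci}. Of the two hypotheses on $A$, the first is part of the definition of an almost Gorenstein ring. The second cannot be omitted even for an extension of the residue field; see \cite[Remark~3.5]{GTT}.

When $A$ is singular, $B$ is not Gorenstein, and $\vf$ is flat, we show that the closed fiber is a complete intersection of codimension at most $\dim A-1$. This bound is sharp. For $\dim A=1$ it says that the fiber is regular, which is proved in \cite[Proposition~3.12]{GTT} assuming that the fiber is Gorenstein and that $A$ is already almost Gorenstein. Nari's theorem \cite{Nari} on gluings of numerical semigroups is an earlier result of this kind. In Theorem~\ref{th:ascent} we determine which exceptional complete intersections carry the almost Gorenstein property from source to target.

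The proof has two steps. First, cutting $B$ down to a curve, we build its residue field out of complexes extended from the middle term of a Cohen factorization. Second, we show that this is possible only when $\vf$ is exceptional. The second step ends with an induction on the embedding dimension based on a theorem of Nagata; that induction is taken from the work of Ma \cite[\S3]{Ma} and from \cite[\S3]{BIK}.

The first step is quantitative. Combined with Lech's inequality for multiplicities, it shows that a numerical measure of the failure to be almost Gorenstein cannot drop along flat maps; see Theorem~\ref{th:defect}. This is the only result that depends on the preprint \cite{OpenAI}. We also obtain Hironaka's inequality on Hilbert functions for two classes of targets, in Corollary~\ref{co:Hironaka}. That inequality is not settled here in general.

\section{Local maps and canonical modules}
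\label{se:background}

In this section we collect what is needed on local maps and almost Gorenstein rings, and prove the auxiliary results used in Section~\ref{se:main}. For canonical modules and multiplicities our reference is \cite{BH}.

\begin{chunk}
\label{ch:notation}
Local rings are commutative and noetherian. The maximal ideal of a local ring $A$ is $\fm_A$, its residue field is $k_A$, and its derived category is $\dcat(A)$. For a finitely generated $A$-module $M$ we write $\mu(M)$ for the minimal number of generators and $\ell(M)$ for the length. The multiplicity $e(M)$ is taken with respect to $\fm_A$ and computed in dimension $\dim M$, with $e(0)=0$.

When $M$ is Cohen-Macaulay one has $e(M)\ge\mu(M)$, and $M$ is \emph{Ulrich} if equality holds. This is so if $\fm_AM=\bs yM$ for a sequence $\bs y$ in $\fm_A$ of length $\dim M$. The converse holds when $k_A$ is infinite; see \cite[Proposition~2.2]{GTT}.
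\end{chunk}

\begin{chunk}
\label{ch:cohen}
A local map $A\to T$ is \emph{weakly regular} if it is flat and $T/\fm_AT$ is regular. Then $\edim T=\edim A+\dim (T/\fm_AT)$, and $T$ is regular, Gorenstein, or Cohen-Macaulay if and only if $A$ is. If $A$ has a canonical module $\omega_A$, then $\omega_T\cong\omega_A\otimes_AT$.

By \cite[(1.1), (1.5)]{AFH}, for each local map $\vf\colon A\to B$ the induced map to the completion of $B$ has a \emph{minimal Cohen factorization}
\[
A\lra T\lra \widehat B=T/I\,.
\]
Here $T$ is complete, $A\to T$ is weakly regular, and $I\subseteq \fm_AT+\fm_T^2$. If $\vf$ has finite flat dimension, then $\pdim_T\widehat B$ is finite; see \cite[(3.2)]{AFH}. Set
\[
V(\vf)=\Ker\big((\fm_A/\fm_A^2)\otimes_{k_A}k_B\lra \fm_B/\fm_B^2\big)\,.
\]
The formula for $\edim T$ shows that $(\fm_A/\fm_A^2)\otimes_{k_A}k_B$ is a subspace of $\fm_T/\fm_T^2$. By minimality, $V(\vf)$ is the image of $I$ in $\fm_T/\fm_T^2$.
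\end{chunk}

\begin{chunk}
\label{ch:eci}
In the notation above, $\vf$ is \emph{complete intersection} if $I$ is generated by a regular sequence. Following \cite{BIK}, it is \emph{exceptional} if in addition
\[
\edim A-\dim A=\edim B-\dim B\,.
\]
As $\edim A-\dim A=\edim T-\dim T$, this says that the regular sequence is linearly independent modulo $\fm_T^2$. Thus $\vf$ is exceptional if and only if $T\to\widehat B$ is. In that case a minimal generating set of $I$ maps to a basis of $V(\vf)$.
\end{chunk}

The argument for the next lemma is the one in \cite[\S3]{Ma} and \cite[\S3]{BIK}.

\begin{lemma}
\label{le:Nagata}
Let $T\to B=T/I$ be a surjective local map with $\pdim_TB$ finite. It is an exceptional complete intersection if and only if $\mu(I)=\edim T-\edim B$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse we use induction on $\mu(I)$, the case $I=0$ being trivial.

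A nonzero ideal of finite projective dimension contains a nonzerodivisor; see \cite{AB}. By hypothesis $I\not\subseteq\fm_T^2$, so prime avoidance gives a nonzerodivisor $x$ in $I\setminus\fm_T^2$. Nagata's theorem \cite[\S27]{Nagata} states that, for such an $x$, a finitely generated $T/xT$-module of finite projective dimension over $T$ has finite projective dimension over $T/xT$. Both $\mu(I)$ and $\edim T$ drop by one on passing to $T/xT$. Hence the induction hypothesis applies to $T/xT\to B$, and the result follows.
\end{proof}

The following criterion is close to the characterization of exceptional maps by means of thick subcategories due to Iyengar, Letz, Liu, and Pollitz \cite{ILLP}, and to Levin's work \cite{Levin} on large homomorphisms. We include a proof of the form we need.

\begin{proposition}
\label{pr:thick}
Let $\vf\colon A\to B$ be a local map of finite flat dimension. If $k_B$ lies in the thick subcategory of $\dcat(B)$ generated by the complexes $X\lotimes_AB$, for $X$ in $\dcat(A)$, then $\vf$ is an exceptional complete intersection.
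\end{proposition}

\begin{proof}
The hypothesis is preserved by $-\otimes_B\widehat B$. Moreover, in the notation of \ref{ch:cohen}, a complex extended from $A$ is extended from $T$. We may thus assume $B=A/I$. Set $k=k_B$.

Call a morphism in $\dcat(B)$ a \emph{ghost} if it is zero in $\dcat(A)$. Consider the objects $Y$ for which there is an integer $s$ such that every composite of $s$ ghosts starting at $Y$ is zero. These form a thick subcategory, for the integers $s$ add along exact triangles. By adjunction each $X\lotimes_AB$ has this property, with $s=1$. Hence so does $k$. It follows that every element in the kernel of the restriction map
\[
\rho\colon \Ext^2_B(k,k)\lra\Ext^2_A(k,k)
\]
is nilpotent in the Yoneda algebra $\Ext_B(k,k)$.

This algebra is the universal envelope of the homotopy Lie algebra $\pi^*(B)$, naturally in $B$; see \cite[\S\S10.1--10.2]{Avramov}. The Poincar\'e-Birkhoff-Witt theorem gives a natural exact sequence
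\[
0\lra\pi^2(B)\lra\Ext^2_B(k,k)\lra \textstyle\bigwedge^2\pi^1(B)\lra 0\,,
\]
and also shows that no nonzero element of $\pi^2(B)$ is nilpotent. The map $\pi^1(B)\to\pi^1(A)$ is injective, being dual to the surjection $\fm_A/\fm_A^2\to\fm_B/\fm_B^2$. Therefore $\Ker(\rho)\subseteq\pi^2(B)$, and so $\rho$ is injective.

The change of rings spectral sequence yields an exact sequence
\[
0\to\Ext^1_B(k,k)\to\Ext^1_A(k,k)\to\Hom_A(I,k)\to\Ext^2_B(k,k)\xrightarrow{\ \rho\ }\Ext^2_A(k,k)\,.
\]
We conclude that $\mu(I)=\edim A-\edim B$, so Lemma~\ref{le:Nagata} applies.
\end{proof}

\begin{chunk}
\label{ch:ag}
Let $A$ be a Cohen-Macaulay local ring with canonical module $\omega_A$, and recall that $\type A=\mu(\omega_A)$. We call an element $\xi$ of a module \emph{faithful} if its annihilator is zero. The ring $A$ is \emph{almost Gorenstein} if there is a faithful $\xi$ in $\omega_A$ such that $N=\omega_A/A\xi$ satisfies $e(N)=\mu(N)$. Gorenstein rings have this property, with $N=0$.

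We use the following results from \cite{GTT}; they are, in order, Lemma~3.1, Corollary~3.10, Theorem~3.7, and Theorem~3.9 there.
\begin{enumerate}[\quad\rm(1)]
\item
An element $\xi$ of $\omega_A$ is faithful if and only if $\dim(\omega_A/A\xi)<\dim A$. Then $\omega_A/A\xi$ is zero or Cohen-Macaulay of dimension $\dim A-1$.
\item
If $A$ is almost Gorenstein and not regular, then for $N$ as in the definition one has $\mu(N)=\type A-1$.
\item
If $x\in\fm_A$ is a nonzerodivisor and $A/xA$ is almost Gorenstein, so is $A$.
\item
Let $A\to T$ be weakly regular. If $A$ is almost Gorenstein, so is $T$. The converse holds when $k_A$ is infinite.
\end{enumerate}
\end{chunk}

The next lemma transfers information from a tensor product to one of its factors. It is what allows us to handle maps whose fibers are not Gorenstein.

\begin{lemma}
\label{le:curve}
Let $A\to C$ be a local map, with $k_A$ infinite and $C$ Cohen-Macaulay of dimension one. Let $D,D'$ be finitely generated $C$-modules such that $D$ and $W=D\otimes_CD'$ have positive depth. Let $L$ be a finitely generated $A$-submodule of $D$ that generates it over $C$.

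If $\xi\in W$ is faithful and $\ell(W/C\xi)$ is finite, then there is an element $\eta\in L$, faithful over $C$, with
\[
\ell(D/C\eta)-\mu(D)\le \ell(W/C\xi)-\mu(W)\,.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the total ring of fractions of $C$; it is artinian. As $W\otimes_CQ$ is free of rank one, $D\otimes_CQ$ and $D'\otimes_CQ$ are invertible, and hence also free of rank one. Fix bases for them, and let $D''$ be the image of $D'$ in $Q$. Since $D$ and $W$ are torsion-free, they become fractional ideals, with $W=DD''$.

The residue field of $C$ is infinite, so $W$ has a principal reduction: there is a nonzerodivisor $w\in W$ with $W^{s+1}=wW^s$ for some $s$. Then $E=w^{-s}W^s$ is a subring of $Q$ that is finite over $C$, and $WE=wE$. Thus $DE$ and $D''E$ are invertible fractional ideals of the semilocal ring $E$.

For each maximal ideal $\fp$ of $E$, the map $L/\fm_AL\to DE/\fp DE$ is nonzero. A vector space over $k_A$ is not a finite union of proper subspaces, so some $\eta\in L$ has nonzero image for every $\fp$. As $DE$ is locally cyclic, $DE=\eta E$. In the same way $D''E=\eta'E$ for some $\eta'\in D''$. Both $\eta$ and $\eta'$ are units in $Q$.

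Set $u=\eta\eta'$. It lies in $W$ and satisfies $WE=uE$. In particular $\xi E\subseteq uE$, and so
\[
\ell(uE/Cu)=\ell(E/C)=\ell(\xi E/C\xi)\le \ell(uE/C\xi)\,.
\]
Subtracting $\ell(uE/W)$ from both ends gives the first inequality below:
\begin{align*}
\ell(W/C\xi)
  &\ge \ell(W/Cu)\\
  &=\ell(W/D\eta')+\ell(D\eta'/C\eta\eta')\\
  &\ge \mu(W)-\mu(D)+\ell(D/C\eta)\,.
\end{align*}
The second one holds because multiplication by $\eta'$ is injective and $D\eta'$ is generated by $\mu(D)$ elements.
\end{proof}

We also need to know that the almost Gorenstein property of a quotient by a regular sequence depends only on the linear part of that sequence.

\begin{lemma}
\label{le:perturb}
Let $T$ be a Cohen-Macaulay local ring with a canonical module and an infinite residue field. Let $\bs f=f_1,\dots,f_c$ be a regular sequence such that $T/(\bs f)$ is almost Gorenstein but not Gorenstein. Let $\bs t=t_1,\dots,t_c$ satisfy $t_i-f_i\in\fm_T^2$ for each $i$.
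\begin{enumerate}[\quad\rm(1)]
\item
There is an element $\xi\in\omega_T$ such that $N=\omega_T/T\xi$ is Cohen-Macaulay of dimension $\dim T-1$, and $\bs t$ is regular on $N$.
\item
If $\bs t$ is regular on $T$, then $T/(\bs t)$ is almost Gorenstein.
\end{enumerate}
\end{lemma}

\begin{proof}
The canonical module of $T/(\bs f)$ is $\omega_T/\bs f\omega_T$. Hence we can choose $\xi$ so that $N/\bs fN$ is a nonzero Ulrich module of dimension $\dim T-c-1$. There is then a sequence $\bs y$ of this length with $\fm_TN=(\bs f,\bs y)N$. In particular $\dim N\le \dim T-1$. By \ref{ch:ag}(1), the element $\xi$ is faithful and $N$ is Cohen-Macaulay of dimension $\dim T-1$.

Since $\fm_TN\subseteq(\bs t,\bs y)N+\fm_T^2N$, Nakayama's lemma gives $\fm_TN=(\bs t,\bs y)N$. Thus $\bs t,\bs y$ is a system of parameters for $N$, and so it is regular on $N$. This proves (1), and also shows that $N/\bs tN$ is Ulrich. Assertion (2) now follows from the exact sequence
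\[
0\lra T/(\bs t)\lra\omega_T/\bs t\omega_T\lra N/\bs tN\lra 0\,.\qedhere
\]
\end{proof}

\section{Criteria for descent and ascent}
\label{se:main}

We start with the estimate on which Theorems~\ref{th:descent} and \ref{th:defect} rest. It produces an element of $\omega_A$ from one of $\omega_B$.

\begin{proposition}
\label{pr:estimate}
Let $A\to B$ be a local map of finite flat dimension between Cohen-Macaulay rings. Assume that $A$ has a canonical module, $k_A$ is infinite, and $B$ is complete of dimension $n\ge1$. Let $\xi\in\omega_B$ be faithful.

There exist an element $\eta\in\omega_A$ and a $B$-regular sequence $\bs y$ of length $n-1$ with the following properties, where $C=B/(\bs y)$ and $M=\omega_A/A\eta$.
\begin{enumerate}[\quad\rm(1)]
\item
If $X$ is the cone of $A\xrightarrow{\eta}\omega_A$, then $X\lotimes_AC\simeq M\otimes_AC$ in $\dcat(B)$.
\item
One has $\ell(M\otimes_AC)\le e(\omega_B/B\xi)-\type B+\type A$.
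\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{ch:ag}(1), the module $N=\omega_B/B\xi$ is zero or Cohen-Macaulay of dimension $n-1$. Take for $\bs y$ a sequence of $n-1$ general linear combinations of generators of $\fm_B$. It is regular on $B$, and generates a reduction of $\fm_B$ on $N$, so $\ell(N/\bs yN)=e(N)$. As $\omega_C\cong\omega_B/\bs y\omega_B$, we obtain
\[
\ell(\omega_C/C\xi)=e(N)\quad\text{and}\quad\mu(\omega_C)=\type B\,.
\]
The image of $\xi$ in $\omega_C$ is faithful, again by \ref{ch:ag}(1).

Let $A\to T\to B$ be as in \ref{ch:cohen}. The ring $T$ is Cohen-Macaulay, with canonical module $\omega_T=\omega_A\otimes_AT$. The $T$-module $C$ is Cohen-Macaulay and has finite projective dimension. Its minimal free resolution $F$ therefore has length $g=\dim T-1$.

Every ideal of $T$ has the same grade on $\omega_T$ as on $T$. By the acyclicity criterion of Buchsbaum and Eisenbud \cite[Theorem~9.1.6]{BH}, the complex $\omega_T\otimes_TF$ is a resolution of $D=\omega_A\otimes_AC$. Consequently
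\begin{equation}
\label{eq:tor}
\Tor^A_i(\omega_A,C)\cong\Tor^T_i(\omega_T,C)=0\quad\text{for $i\ge1$},
\end{equation}
and $\depth D\ge\dim T-g=1$. Set $D'=\Ext^g_T(C,T)$. Since $g$ is the length of $F$, there are isomorphisms
\[
\omega_C\cong\Ext^g_T(C,\omega_T)\cong\omega_T\otimes_TD'\cong D\otimes_CD'\,.
\]

Apply Lemma~\ref{le:curve} with $W=\omega_C$ and with $L$ the image of $\omega_A$ in $D$. It yields an element $\eta\in\omega_A$ whose image in $D$ is faithful over $C$. Together with \eqref{eq:tor}, this gives (1). As $D/C\eta\cong M\otimes_AC$ and $\mu(D)=\type A$, the inequality in the lemma is (2).
\end{proof}

The following result contains Theorem~\ref{th:intro}.

\begin{theorem}
\label{th:descent}
Let $\vf\colon A\to B$ be a local map of finite flat dimension, with $B$ almost Gorenstein. Then $A$ is Cohen-Macaulay. If $A$ is not regular and $B$ is not Gorenstein, then moreover:
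\begin{enumerate}[\quad\rm(1)]
\item
$A$ is not Gorenstein;
\item
$\vf$ is an exceptional complete intersection;
\item
$\rank_{k_B}V(\vf)\le\dim A-1$; when $\vf$ is flat, its closed fiber is a complete intersection of codimension $\rank_{k_B}V(\vf)$.
\end{enumerate}
In all cases, if $A$ has a canonical module and $k_A$ is infinite, then $A$ is almost Gorenstein.
\end{theorem}

\begin{proof}
By \ref{ch:ag}(4) we may assume $B$ is complete. Fix a minimal Cohen factorization $A\to T\to B=T/I$, so that $\pdim_TB$ is finite. The quotient of $B$ by a system of parameters has finite length and finite projective dimension over $T$. The New Intersection Theorem \cite{Roberts} implies that $T$ is Cohen-Macaulay, and hence so is $A$. With $g=\pdim_TB=\dim T-\dim B$, one has
\begin{equation}
\label{eq:omega}
\omega_B\cong\Ext^g_T(B,\omega_T)\cong\omega_T\otimes_T\Ext^g_T(B,T)\,.
\end{equation}

Suppose that $A$ is not regular and $B$ is not Gorenstein. To prove (1)--(3) we may assume that $k_B$ is infinite. Indeed, let $T'$ be the completion of $T[z]_{\fm_TT[z]}$. The map $T\to T'$ is flat and its closed fiber is a field. Thus $A\to T'\to T'/IT'$ is again a minimal Cohen factorization, and its target is almost Gorenstein and not Gorenstein. This base change alters neither the embedding dimensions, nor $\mu(I)$, nor the rank of $V(\vf)$. In view of Lemma~\ref{le:Nagata}, it does not affect the conclusions.

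Choose a faithful $\xi\in\omega_B$ such that $N=\omega_B/B\xi$ is Ulrich. It is nonzero, so $\dim B\ge1$, and \ref{ch:ag}(2) gives $e(N)=\type B-1$.

(1) Assume that $A$ is Gorenstein. Then so is $T$. The dual of a minimal free resolution of $B$ over $T$ is a resolution of $\omega_B$, so $\pdim_TN$ is finite. The quotient of $N$ by a suitable $N$-regular sequence is a nonzero $k_T$-vector space, and it too has finite projective dimension over $T$. Hence $T$ is regular, and so is $A$. This is a contradiction.

(2) Set $r=\type T$; by (1) we have $r\ge2$. Apply Proposition~\ref{pr:estimate} to the map $T\to B$, and let $\eta$, $\bs y$, $C$, $M$, and $X$ be as there. Then
\[
r-1\le\mu(M\otimes_TC)\le\ell(M\otimes_TC)\le e(N)-\type B+r=r-1\,.
\]
It follows that $M\otimes_TC\cong k_B^{\,r-1}$. Let $K$ be the Koszul complex over $T$ on a lifting of $\bs y$. Since $K\otimes_TB\simeq C$, in $\dcat(B)$ one has
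\[
(X\otimes_TK)\lotimes_TB\simeq X\lotimes_TC\simeq k_B^{\,r-1}\,.
\]
So $k_B$ is a direct summand of a complex extended from $T$. By Proposition~\ref{pr:thick}, the map $T\to B$ is an exceptional complete intersection, and hence so is $\vf$.

(3) By (2), the ideal $I$ is generated by a regular sequence $f_1,\dots,f_c$, where $c=\rank_{k_B}V(\vf)$. Set $\fp=\fm_AT$; this ideal is prime because $T/\fp$ is regular. The factorization is minimal, so there are elements $t_i\in\fp$ with $t_i-f_i\in\fm_T^2$. Lemma~\ref{le:perturb}(1) gives a quotient $N'$ of $\omega_T$ by a cyclic submodule, such that
\[
\dim(N'/\bs tN')=\dim T-1-c\,.
\]
The map $A\to T_\fp$ is flat and local, so $T_\fp$ is not Gorenstein, by (1). Hence $(\omega_T)_\fp$ is not cyclic, and $N'_\fp\ne0$. As $\bs t$ lies in $\fp$, this prime is in the support of $N'/\bs tN'$. Therefore
\[
\dim T-1-c\ge\dim (T/\fp)=\dim T-\dim A\,,
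\]
that is, $c\le\dim A-1$.

When $\vf$ is flat, the closed fiber has dimension $\dim B-\dim A=\dim(T/\fp)-c$. It is the quotient of the regular ring $T/\fp$ by $c$ elements in the square of its maximal ideal. So it is a complete intersection of codimension $c$.

It remains to prove the last assertion. If $A$ is regular, there is nothing to do. If $B$ is Gorenstein, then $\omega_T$ is cyclic by \eqref{eq:omega}, so $A$ is Gorenstein. In the remaining case $\vf$ is complete intersection, by (2), and Proposition~\ref{pr:ci} applies.
\end{proof}

We turn to ascent. When $A$ is Gorenstein and singular, Theorem~\ref{th:descent}(1) says that $B$ is almost Gorenstein only if it is Gorenstein. The next result deals with sources that are not Gorenstein.

\begin{theorem}
\label{th:ascent}
Let $\vf\colon A\to B$ be a local map of finite flat dimension between Cohen-Macaulay rings with canonical modules. Assume that $A$ is not Gorenstein and that $\vf$ induces an isomorphism of infinite residue fields. The following conditions are equivalent.
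\begin{enumerate}[\quad\rm(1)]
\item
$B$ is almost Gorenstein.
\item
$\vf$ is an exceptional complete intersection, and $A/(\bs t)$ is almost Gorenstein for some regular sequence $\bs t$ in $\fm_A$ that lifts a basis of $V(\vf)$.
\end{enumerate}
When they hold, $A/(\bs t)$ is almost Gorenstein for every such sequence $\bs t$.
\end{theorem}

\begin{proof}
By \ref{ch:ag}(4) we may assume $B$ is complete. It is not Gorenstein, by \eqref{eq:omega}. Under either condition $\vf$ is exceptional; under (1) this is Theorem~\ref{th:descent}. Take a minimal Cohen factorization $A\to T\to B=T/I$.

Let $\bs t$ be an $A$-regular sequence that lifts a basis of $V(\vf)$. It is regular on $T$, by flatness. By \ref{ch:eci}, the ideal $I$ is generated by a regular sequence $\bs f$ congruent to $\bs t$ modulo $\fm_T^2$. Neither $T/(\bs f)$ nor $T/(\bs t)$ is Gorenstein. Lemma~\ref{le:perturb}(2), applied in both directions, shows that one of them is almost Gorenstein if and only if the other is. The map $A/(\bs t)\to T/(\bs t)$ is weakly regular, so by \ref{ch:ag}(4) the ring $B$ is almost Gorenstein if and only if $A/(\bs t)$ is.

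It remains to check that such a sequence exists when (1) holds. Theorem~\ref{th:descent}(3) gives $\rank V(\vf)<\depth A$. Suppose that a regular sequence $t_1,\dots,t_{i-1}$ lifting part of a basis of $V(\vf)$ has been chosen. No associated prime of $A/(t_1,\dots,t_{i-1})$ contains $\fm_A^2$. By \cite[Theorem~124]{Kaplansky}, the next basis element has a lift outside all these primes, and we take it for $t_i$.
\end{proof}

The bound in Theorem~\ref{th:descent}(3) is attained in every positive dimension, and the condition on $A/(\bs t)$ in Theorem~\ref{th:ascent} is not automatic.

\begin{example}
\label{ex:sharp}
Let $k$ be an infinite field and $R=k[\![s^3,s^4,s^5]\!]$. This ring has type two. It is almost Gorenstein, since $\omega_R\cong R+Rs$ and $(R+Rs)/R\cong k$. Set $A=R[\![u_1,\dots,u_c]\!]$, and consider the map of $R$-algebras
\[
A\lra R[\![v_1,\dots,v_c]\!]\quad\text{with $u_i\mapsto v_i^2$.}
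\]
It is flat and its target is almost Gorenstein. Its closed fiber has codimension $c=\dim A-1$. For $c=1$ this is \cite[Example~3.13]{GTT}.

The map $A\to A[z]/(z^2-s^3)$ is also a flat exceptional complete intersection. Its target is a power series ring over $R'=R[z]/(z^2-s^3)$. Since $\dim R=1$ and the closed fiber of $R\to R'$ is singular, $R'$ is not almost Gorenstein, by Theorem~\ref{th:descent}(3). By \ref{ch:ag}(4), neither is $A[z]/(z^2-s^3)$.
\end{example}

For flat maps the descent statement has a numerical refinement.

\begin{chunk}
\label{ch:defect}
Let $A$ be a Cohen-Macaulay local ring with a canonical module. Set
\[
\dfc A=\inf\{\,e(\omega_A/A\xi)\mid \text{$\xi\in\omega_A$ is faithful}\,\}-\type A+1\,,
\]
with the value $\infty$ when no faithful element exists. This number is nonnegative, for $e(\omega_A/A\xi)\ge\mu(\omega_A/A\xi)\ge\type A-1$. By \ref{ch:ag}(2), it is zero precisely when $A$ is almost Gorenstein. When $\dim A=1$ and $k_A$ is infinite, the infimum is the canonical degree of Ghezzi, Goto, Hong, and Vasconcelos \cite{GGHV}.

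The main theorem of \cite{OpenAI} states that $e(A)\le e(B)$ for every flat local map $A\to B$. It implies that for each finitely generated $A$-module $M$ one has
\begin{equation}
\label{eq:Lech}
e(M)\le e(M\otimes_AB)\,.
\end{equation}
To see this, filter $M$ by modules $A/\fp$ with $\fp$ prime. Tensoring with $B$ is exact and raises all dimensions by $\dim (B/\fm_AB)$, so it suffices to apply the theorem to the maps $A/\fp\to B/\fp B$.
\end{chunk}

\begin{theorem}
\label{th:defect}
Let $A\to B$ be a flat local map of Cohen-Macaulay rings with canonical modules. If $k_A$ is infinite, then $\dfc A\le\dfc B$.
\end{theorem}

\begin{proof}
We may assume that $\dfc B$ is finite, and that $A$, and hence $B$, is not Gorenstein. Since $\dfc\widehat B\le\dfc B$, we may also assume that $B$ is complete. Choose $\xi\in\omega_B$ attaining the infimum. Then $n=\dim B\ge1$, by \ref{ch:ag}(1). Let $\eta$, $\bs y$, $C$, and $M$ be as in Proposition~\ref{pr:estimate}.

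The module $M\otimes_AC$ has finite length, so $\dim(M\otimes_AB)\le n-1$. By flatness $\dim M\le\dim A-1$. Hence $\eta$ is faithful and the nonzero module $M$ has dimension $\dim A-1$, by \ref{ch:ag}(1). It follows that $\bs y$ is a system of parameters for $M\otimes_AB$. This justifies the second inequality below:
\[
e(M)\le e(M\otimes_AB)\le\ell(M\otimes_AC)\le e(\omega_B/B\xi)-\type B+\type A\,.
\]
The first one is \eqref{eq:Lech}, and the third is Proposition~\ref{pr:estimate}(2). Subtracting $\type A-1$ gives the result.
\end{proof}

We end with a consequence for Hilbert functions. Whether the inequality below holds for all flat local maps is a question that goes back to Lech \cite{Lech} and Hironaka \cite{Hironaka}.

Following Takahashi \cite{Takahashi}, a local ring $B$ is \emph{dominant} if $k_B$ lies in the thick subcategory generated by $B$ and $Y$ whenever $Y$ is a complex with finitely generated total homology that is not perfect. Examples include Burch rings and Cohen-Macaulay rings of minimal multiplicity with infinite residue field; see \cite[Proposition~5.10]{Takahashi}. The descent of dominance itself is studied in \cite{Liu}.

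\begin{corollary}
\label{co:Hironaka}
Let $\vf\colon A\to B$ be a flat local map and set $d=\dim B-\dim A$. If $B$ is dominant, or is almost Gorenstein but not Gorenstein, then for each $j\ge0$ one has
\[
\ell(B/\fm_B^{j+1})\ge\sum_{i=0}^j\binom{j-i+d}{d}\,\ell(\fm_A^i/\fm_A^{i+1})\,.
\]
\end{corollary}

\begin{proof}
When $A$ is regular the right-hand side is $\binom{j+\dim B}{\dim B}$, and the inequality holds for any local ring $B$. Assume $A$ is singular. We claim that $\vf$ is complete intersection.

In the almost Gorenstein case this is Theorem~\ref{th:descent}. In the dominant case, note that the $B$-module $k_A\otimes_AB$ has infinite projective dimension, as its Betti numbers are those of $k_A$ over $A$. So it generates, together with $B$, a thick subcategory containing $k_B$, and Proposition~\ref{pr:thick} applies.

The complete intersection case is essentially due to Lech \cite{Lech}; we give a short argument. Write $\widehat B=T/(f_1,\dots,f_c)$ as in \ref{ch:eci}. Let $x_1,\dots,x_{c+d}$ lift a regular system of parameters of $T/\fm_AT$. With $\lambda$ an indeterminate, set
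\[
B'=T[\lambda]_{\fm_TT[\lambda]}/(f_1+\lambda x_1,\dots,f_c+\lambda x_c)\,.
\]
The elements $f_i+\lambda x_i$, together with $x_{c+1},\dots,x_{c+d}$, form a regular system of parameters for the closed fiber of $A\to T[\lambda]_{\fm_TT[\lambda]}$. Indeed, the determinant of their linear parts is a monic polynomial in $\lambda$. Thus $A\to B'$ is weakly regular, with fiber of dimension $d$. The associated graded ring of $B'$ is then a polynomial ring in $d$ variables over that of $A$, up to extension of the residue field. Hence the right-hand side of the desired inequality equals $\ell(B'/\fm_{B'}^{j+1})$.

For a finitely generated module $U$ over $(T/\fm_T^{j+1})[\lambda]$ one has
\[
\ell(U/\lambda U)-\ell(0:_U\lambda)=\ell(U_{\fm_TT[\lambda]})\,,
\]
because both sides are additive on exact sequences and they agree on $k_T[\lambda]$-modules. Taking for $U$ the quotient of $(T/\fm_T^{j+1})[\lambda]$ by the elements $f_i+\lambda x_i$ gives $\ell(B/\fm_B^{j+1})\ge\ell(B'/\fm_{B'}^{j+1})$.
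\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~Auslander and D.~A.~Buchsbaum, \emph{Codimension and multiplicity}, Ann. of Math. (2) \textbf{68} (1958), 625--657.

\bibitem{Avramov}
L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, 1--118.

\bibitem{AFH}
L.~L.~Avramov, H.-B.~Foxby, and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem{BF}
V.~Barucci and R.~Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem{BIK}
S.~Brochard, S.~B.~Iyengar, and C.~B.~Khare, \emph{A freeness criterion without patching for modules over local rings}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

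\bibitem{GGHV}
L.~Ghezzi, S.~Goto, J.~Hong, and W.~V.~Vasconcelos, \emph{Invariants of Cohen-Macaulay rings associated to their canonical ideals}, J. Algebra \textbf{489} (2017), 506--528.

\bibitem{GMP}
S.~Goto, N.~Matsuoka, and T.~T.~Phuong, \emph{Almost Gorenstein rings}, J. Algebra \textbf{379} (2013), 355--381.

\bibitem{GTT}
S.~Goto, R.~Takahashi, and N.~Taniguchi, \emph{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra \textbf{219} (2015), 2666--2712; arXiv:1403.3599.

\bibitem{Hironaka}
H.~Hironaka, \emph{Certain numerical characters of singularities}, J. Math. Kyoto Univ. \textbf{10} (1970), 151--187.

\bibitem{ILLP}
S.~B.~Iyengar, J.~C.~Letz, J.~Liu, and J.~Pollitz, \emph{Exceptional complete intersection maps of local rings}, Pacific J. Math. \textbf{318} (2022), 275--293.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Commutative rings}, revised edition, University of Chicago Press, 1974.

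\bibitem{Lech}
C.~Lech, \emph{Inequalities related to certain couples of local rings}, Acta Math. \textbf{112} (1964), 69--89.

\bibitem{Levin}
G.~Levin, \emph{Large homomorphisms of local rings}, Math. Scand. \textbf{46} (1980), 209--215.

\bibitem{Liu}
J.~Liu, \emph{On Takahashi's descent question about dominant local rings}, preprint (2026), arXiv:2608.14283.

\bibitem{Ma}
L.~Ma, \emph{Lech's conjecture in dimension three}, Adv. Math. \textbf{322} (2017), 940--970.

\bibitem{Nagata}
M.~Nagata, \emph{Local rings}, Interscience, New York, 1962.

\bibitem{Nari}
H.~Nari, \emph{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum \textbf{86} (2013), 140--154.

\bibitem{OpenAI}
OpenAI, \emph{Lech's multiplicity conjecture}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{Roberts}
P.~Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 177--180.

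\bibitem{Takahashi}
R.~Takahashi, \emph{Dominant local rings and subcategory classification}, Int. Math. Res. Not. IMRN (2023), no.~9, 7259--7318.

\end{thebibliography}

\end{document}
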